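\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{polyrule}{Rule}[section]

\newcommand{\CVD}{\textsc{Chordal Vertex Deletion}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}

\title{A nearly quartic kernel for \textsc{Chordal Vertex Deletion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \CVD{} problem, one has to decide whether a graph can be made chordal by removing at most $k$ of its vertices. The smallest kernel known for this problem has $O(k^{12}\log^{10}k)$ vertices. It is due to Agrawal, Lokshtanov, Misra, Saurabh and Zehavi~\cite{ALMSZ18}, who asked whether the exponent can be lowered to $5$ or less. We answer this question with a kernel on $O(k^4\log^6k)$ vertices. We also prove that no kernel can be encoded with $O(k^{3-\varepsilon})$ bits unless $NP\subseteq coNP/poly$. Thus, unlike \textsc{Feedback Vertex Set}, the problem is unlikely to have a kernel of quadratic size.
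\end{abstract}

\section*{Introduction}

A vertex deletion problem asks for a small set of vertices whose removal puts a graph into a prescribed class. Such a problem is NP-hard for every nontrivial hereditary class~\cite{LY80}, and it is usually studied with the number $k$ of deletions as a parameter. A \emph{kernel} is a polynomial-time algorithm that turns an instance $(G,k)$ into an equivalent instance $(G',k')$, where $k'\le k$ and the size of $G'$ is bounded by a function of $k$. For deletion to forests, the best possible bound is essentially known: there is a kernel of quadratic size~\cite{Tho10}, and none with $O(k^{2-\varepsilon})$ bits unless $NP\subseteq coNP/poly$~\cite{DM14}.

This paper concerns \emph{chordal} graphs, that is, graphs with no induced cycle of length at least four.

\medskip
\noindent\CVD{}:\\
\textbf{Input}: A graph $G=(V,E)$ and an integer $k$.\\
\textbf{Parameter}: $k$.\\
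\textbf{Output}: A set $X\subseteq V$ with $|X|\le k$ such that $G-X$ is chordal.

\medskip
Marx~\cite{Mar10} showed that the problem is fixed-parameter tractable (see also~\cite{CM16}) and asked for a polynomial kernel. Jansen and Pilipczuk~\cite{JP18} found one, with $O(k^{161}\log^{58}k)$ vertices. Agrawal et al.~\cite{ALMSZ18} reduced this to $O(k^{12}\log^{10}k)$ and posed the problem of reaching an exponent of at most $5$. Smaller kernels have since been obtained for subclasses, most recently for Ptolemaic graphs~\cite{Tsu26}. To our knowledge, the bound of~\cite{ALMSZ18} has not been improved for chordal graphs, and the only known lower bound is the quadratic one inherited from \textsc{Vertex Cover}.

\paragraph{Our results} We give a kernel with $O(k^4\log^6k)$ vertices for \CVD{}, and we rule out kernels with $O(k^{3-\varepsilon})$ bits unless $NP\subseteq coNP/poly$.

The kernel resembles in outline the one that Bessy and Perez~\cite{BP13} designed for \textsc{Proper Interval Completion}. They confine the obstructions with a sunflower rule. In a clique with nested neighborhoods they keep only the $k+1$ first and $k+1$ last vertices, as a solution cannot touch them all. Finally, they shorten the \emph{branches}, the well-behaved parts that lie between a few exceptional places of the vertex ordering. Our rules play similar roles on clique trees.

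Several ingredients come from earlier work on our problem. Keeping the $k+1$ vertices of a clique that reach farthest in the tree goes back to Marx~\cite{Mar10}. Annotated pairs and the flower theorem are from~\cite{JP18}, and both~\cite{JP18} and~\cite{ALMSZ18} shorten long paths of the clique tree. Our improvement has three sources. First, each vertex of an approximate solution is made responsible only for a small subtree. Second, the vertices kept for different subtrees are shared along heavy paths. Third, we show that two cuts per branch suffice, which lets us reduce a branch to nearly linear size.

\paragraph{Outline} Section~\ref{sec:prelim} defines the branches and describes how holes traverse them. Section~\ref{sec:kernel} gives the reduction rules and bounds the size of a reduced instance. Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

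\subsection{Chordal graphs}

Graphs are finite and simple, and $n=|V|$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A \emph{hole} is an induced cycle of length at least four. Chordality is preserved by deleting a vertex, contracting an edge and adding a true twin. We find holes by means of the following fact.

\begin{observation}[Rerouting]\label{obs:reroute}
If two nonadjacent neighbors of $w$ are joined by a walk with no internal vertex in $N[w]$, then this walk together with $w$ contains a hole.

In particular, let $H$ be a hole, $w\in H$, and $P$ a subpath of $H$ disjoint from $N[w]$. If the two neighbors of $P$ on $H$ are joined by a walk with no internal vertex in $N[w]$, then this walk together with $H\setminus P$ contains a hole. We call $w$ the \emph{witness}.
\end{observation}

\begin{theorem}[Subtree representation~\cite{Gav74}]
A graph on a vertex set $W$ is chordal if and only if there are a tree $T$ and subtrees $T_v$, $v\in W$, such that two distinct vertices are adjacent exactly when their subtrees share a node. A representation with at most $|W|$ nodes can be computed in polynomial time.
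\end{theorem}

We root $T$ and call its edges \emph{positions}. A vertex $v$ \emph{contains} the nodes of $T_v$ and \emph{covers} the positions of $T_v$. Its highest node is $\tp(v)$. For a connected set $C$, the union $T_C=\bigcup_{v\in C}T_v$ is a subtree. Pairwise intersecting subtrees have a common node (the Helly property). The \emph{positions between} two nonadjacent vertices $a,a'$ are the edges of the path joining $T_a$ to $T_{a'}$.

\begin{observation}\label{obs:tree}
Let $a,a'$ be distinct nonadjacent vertices, and let $\Pi$ be the path joining $T_a$ to $T_{a'}$.
\begin{enumerate}[(i)]
\item One end of $\Pi$ is $\tp(a)$ or $\tp(a')$. If $a$ and $a'$ both have a neighbor in a connected set $C$, then $\Pi\subseteq T_C$.
\item If every position of $\Pi$ is covered by a vertex of a set $S$, then $a$ and $a'$ are joined by a walk with internal vertices in $S$.
\item If $a=u_i$ and $a'=u_{i'}$, $i<i'$, lie on an induced path $u_1,\dots,u_j$, then every position of $\Pi$ separates the subtrees of $u_1,\dots,u_i$ from those of $u_{i'},\dots,u_j$.
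\end{enumerate}
\end{observation}

\begin{proof}
The first two items are immediate. For (iii), note that $\Pi$ lies in the union of the subtrees of $u_{i+1},\dots,u_{i'-1}$. The subtree formed by $u_1,\dots,u_{i-1}$ is therefore disjoint from $\Pi$, and it meets $T_{u_i}$. The other side is symmetric.
\end{proof}

We use two known algorithms. A \emph{$p$-flower} is a set of holes through $p$ that are otherwise pairwise disjoint.

\begin{theorem}[Approximation~\cite{ALMSZ20}]\label{thm:apx}
\CVD{} has a polynomial-time $O(\log^2n)$-approximation.
\end{theorem}

\begin{theorem}[Flowers~\cite{JP18}]\label{thm:flower}
Given a graph $G$ and a vertex $p$ such that $G-p$ is chordal, one can compute in polynomial time a $p$-flower with $\ell\ge0$ holes and a set $S\subseteq V\setminus\{p\}$ such that $|S|\le12\ell$ and $G-S$ is chordal.
\end{theorem}

\subsection{Branches}

Our main rules work on instances with some extra structure, which we obtain in Section~\ref{sec:basic}.

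\begin{definition}[Tidy instance]\label{def:tidy}
A \emph{tidy instance} consists of $(G,k)$ with $k\ge1$, a set $M\subseteq V$ of size $m>k$, a set $\A$ of pairs of vertices, and subsets $Z_p,Z_{ps}$ of $W=V\setminus M$, with the following properties.
\begin{enumerate}[(i)]
\item The graph $G[W]$ is chordal.
\item For $p\in M$, we have $|Z_p|\le12k$, and $G[(W\setminus Z_p)\cup\{p\}]$ is chordal. We set $Y_p=(M\cup Z_p)\setminus\{p\}$.
\item Every pair of $\A$ has the form $\{p,s\}$ with $p\in M$ and $s\in Y_p$. The pairs of this form that are not in $\A$ are \emph{free}.
\item For a free pair $\{p,s\}$, we have $s\notin Z_{ps}$ and $|Z_{ps}|\le36k$, and $G_{ps}=G[(W\setminus Z_{ps})\cup\{p,s\}]$ is chordal. If $s\in M$, then $Z_{ps}=Z_{sp}\supseteq Z_p\cup Z_s$.
\end{enumerate}
A \emph{solution} is a set $X$ of at most $k$ vertices that meets every pair of $\A$ and such that $G-X$ is chordal.
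\end{definition}

Fix a tidy instance and a subtree representation of $G[W]$. Let $Z$ be the union of all the sets $Z_p$ and $Z_{ps}$. A hole is \emph{free} if it contains no pair of $\A$.

\paragraph{Blocks} For $p\in M$, a \emph{$p$-block} is a connected component $C$ of $G[W\setminus(Z_p\cup N(p))]$. Distinct $p$-blocks have disjoint subtrees. The \emph{border} $B(C)$ is the set of vertices of $W\cap N(p)$ that have a neighbor in $C$. By Observation~\ref{obs:reroute}, $B(C)\setminus Z_p$ is a clique. We extend it to a maximal clique of $G[B(C)]$. By the Helly property, we can fix a node $t_C$ of $T_C$ contained in every vertex of that maximal clique.

Let $\{p,s\}$ be free, with $s\in Y_p$. If $p$ and $s$ are nonadjacent, consider the component of $G_{ps}-N[s]$ containing $p$. The neighbors of this component in $G_{ps}$ form a clique of $G[W]$, and we fix a node $\kappa(p,s)$ that they all contain. If $p$ and $s$ are adjacent, $\kappa(p,s)$ is the root. The \emph{targets} of $(p,s)$ are $\kappa(p,s)$ and the nodes $\tp(z)$, $z\in Z_{ps}$. When $s\in Z_p$, we say that a $p$-block $C$ is \emph{$s$-linked} if $s$ has a neighbor in $C$ and a non-neighbor in $B(C)\setminus\{s\}$.

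\begin{lemma}\label{lem:targets}
Let $\{p,s\}$ be free, with $s\in Y_p$.
\begin{enumerate}[(i)]
\item If $p,u_1,\dots,u_j,s$ are consecutive on a hole, with $j\ge1$ and all $u_i\in W\setminus Z_{ps}$, then $p$ and $s$ are nonadjacent and $u_j$ contains $\kappa(p,s)$.
\item If $s\in Z_p$, then at most $36k+1$ $p$-blocks are $s$-linked.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $p$ and $s$ were adjacent, the whole hole would lie in $G_{ps}$. So they are not, and $u_j$ is a neighbor of the component of $G_{ps}-N[s]$ that contains $p,u_1,\dots,u_{j-1}$.

(ii) For each $s$-linked block $C$, fix $x_C\in B(C)\setminus N[s]$, and a shortest path through $C$ from $x_C$ to a neighbor of $s$. For distinct blocks $C,C'$, the vertices $x_C$ and $x_{C'}$ are distinct and nonadjacent. Otherwise the two paths would give a hole through $s$ in $G[W]$. The sets $C\cup\{x_C\}$ are thus pairwise disjoint. Suppose that two of them, for $C$ and $C'$, avoid $Z_{ps}$. If $s\in N(p)$, then $C$ joins the nonadjacent neighbors $x_C$ and $s$ of $p$. If $s\notin N(p)$, then $C\cup\{s\}\cup C'$ joins $x_C$ and $x_{C'}$. In both cases $G_{ps}$ has a hole, a contradiction.
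\end{proof}

\paragraph{Anchors} The \emph{primary anchors} of $p\in M$ are the root, the nodes $\tp(z)$ for $z\in Z_p$, and the targets of $(p,s)$ for all free pairs $\{p,s\}$. A $p$-block $C$ is \emph{relevant} if $T_C$ contains a primary anchor of $p$, or if $C$ is $s$-linked for some $s$. The \emph{anchors} of $p$ are:
\begin{itemize}
\item its primary anchors;
\item the nodes $t_C$ of the relevant $p$-blocks;
\item for every $s$ and every $s$-linked $p$-block $C$, the node of $T_s$ nearest to $t_C$.
\end{itemize}
Since $|Y_p|\le13m$, there are $O(mk)$ relevant $p$-blocks and $O(mk)$ anchors of $p$. Let $R_p$ be the union of the paths from the anchors of $p$ to the root, and let $R=\bigcup_{p\in M}R_p$.

We partition the positions of $T$ into vertical \emph{heavy paths}, so that every path to the root uses at most $L=\lfloor\log_2n\rfloor+1$ of them~\cite{ST83}. A heavy path \emph{meets} a subtree if they share a position. Each $R_p$ is met by $O(mkL)$ heavy paths.

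\begin{definition}[Branch]
The \emph{points} are the anchors of the vertices of $M$ and the highest nodes of the heavy paths meeting $R$. A \emph{branch} is a path of $R$ that joins two points and has no other point. A vertex of $W$ is \emph{inner} if it contains no point. It is an inner vertex \emph{of the branch} $\gamma$ if, in addition, it covers a position of $\gamma$.
\end{definition}

All leaves and branching nodes of $R$ are points. Hence the branches partition the positions of $R$, and there are $O(m^2kL)$ of them. Each branch lies in one heavy path, and it lies in $R_p$ as soon as one of its positions does. If a heavy path $Q$ meets $R$, then the node of $Q$ nearest to any given point is again a point. Note also that no vertex of $Z$ is inner.

\paragraph{Arcs and entries} Let $H$ be a free hole, $p\in H\cap M$, and let $u_1\in W\setminus Z_p$ be a neighbor of $p$ on $H$. Walking along $H$ from $p$ through $u_1$, we reach a first vertex $s\in Y_p$, by Definition~\ref{def:tidy}(ii). We call $p,u_1,\dots,u_j,s$ the \emph{arc} of $u_1$ at $p$. If $j\ge2$, then $u_2,\dots,u_j$ lie in one $p$-block $C$, and $u_1\in B(C)\setminus(Z_p\cup N[s])$.

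An \emph{entry} is a tuple $(p,s,C,\tau)$, where $\{p,s\}$ is free and $C$ is a $p$-block, of one of two kinds:
\begin{itemize}
\item $s\in Z_p$, the block $C$ is $s$-linked, and $\tau=\tp(s)$;
\item $s\in M$, and $\tau$ is a target of $(p,s)$ lying in $T_C$.
\end{itemize}
For each $p$ there are $O(mk)$ entries, and both $t_C$ and $\tau$ are anchors of $p$. The arc above \emph{uses} this entry if $j\ge2$, $u_2\in C$, and some vertex of $\{u_2,\dots,u_j,s\}\cap W$ contains $\tau$.

\begin{lemma}\label{lem:first}
Let $H$ be a free hole and $p\in H\cap M$.
\begin{enumerate}[(i)]
\item Every arc $p,u_1,\dots,u_j,s$ with $j\ge2$ and $u_1\notin Z_{ps}$ uses an entry.
\item Every neighbor of $p$ on $H$ that lies in $W$ contains an anchor of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s\in Z_p$, then $u_1$ shows that the block of $u_2$ is $s$-linked. If $s\in M$, then either some $u_i$ with $i\ge2$ lies in $Z_{ps}$, or $u_j$ contains $\kappa(p,s)$ by Lemma~\ref{lem:targets}. In both cases one of $u_2,\dots,u_j$ contains a target.

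(ii) Call this neighbor $u_1$. If it lies in $Z_p$, or if its arc ends in $s$ and $u_1\in Z_{ps}$, then $\tp(u_1)$ is an anchor. Otherwise $u_1$ contains $\kappa(p,s)$ when $j=1$, and it contains $t_C$ for the entry given by (i) when $j\ge2$.
\end{proof}

The next lemma says that every other part of a hole has a witness $p$ and runs along $R_p$.

\begin{lemma}\label{lem:witness}
Let $H$ be a free hole, and let $P\subseteq W\setminus Z$ be a subpath of $H$ whose two neighbors $a,a'$ on $H$ lie in $W$. Up to exchanging $a$ and $a'$, there are $p\in H\cap M$ and a relevant $p$-block $C\supseteq P$ such that:
\begin{enumerate}[(i)]
\item the positions between $a$ and $a'$ lie in $R_p$;
\item $a'\notin N(p)\setminus Z_p$;
\item if $a\in N(p)\setminus Z_p$, then its arc at $p$ uses an entry $(p,s,C,\tau)$, where $\tau$ is contained in a vertex that comes after $P$ on this arc.
\end{enumerate}
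\end{lemma}

\begin{proof}
Let $u_1,\dots,u_j$ be the maximal subpath of $H$ inside $W$ that contains $P$. It is preceded by some $p\in M$ and followed by some $q\in M$. We choose its direction, and a vertex $u_b$ after $P$, as follows.
\begin{itemize}
\item If $p=q$, the subpath meets $Z_p$. We direct it so that some $u_b\in Z_p$ comes after $P$.
\item If $p\ne q$ and the subpath meets $Z_{pq}=Z_{qp}$, we direct it so that some $u_b\in Z_{pq}$ comes after $P$.
\item Otherwise we take $b=j$, and $u_b$ contains $\kappa(p,q)$ by Lemma~\ref{lem:targets}.
\end{itemize}
Let $a$ precede $P$. In all cases $u_b$ contains a primary anchor of $p$, and $u_1$ contains an anchor of $p$ by Lemma~\ref{lem:first}. Observation~\ref{obs:tree}(iii) gives (i). Among $u_2,\dots,u_b$, only $u_b$ can be adjacent to $p$, and then $p=q$ and $u_b\in Z_p$. This gives (ii).

The path $P$ avoids $Z_p\cup N(p)$, so it lies in a $p$-block $C$. Let $P'$ be the maximal subpath of $H$ in $C$ containing $P$. If $u_b\in P'$, then $C$ is relevant. Otherwise $P'$ is followed by some $z'\in Z_p$. If it is preceded by some $z\in Z_p$, then $T_C$ contains $\tp(z)$ or $\tp(z')$ by Observation~\ref{obs:tree}(i). If not, it is preceded by $u_1$, and $C$ is $z'$-linked. So $C$ is always relevant.

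For (iii), we have $a=u_1$. If its arc ends in some $s\in Z_p$, then $C$ is $s$-linked and we take $\tau=\tp(s)$. Otherwise it ends in $q\ne p$, and we take for $\tau$ a target of $(p,q)$ contained in $u_b$.
\end{proof}

\section{Kernel for \CVD{}}\label{sec:kernel}

We first make the instance tidy. We then delete most of the vertices that contain a point, and we reduce the inner vertices one branch at a time.

\subsection{Reduction rules}

\subsubsection{Basic rules}\label{sec:basic}

A rule is \emph{safe} if the instances before and after its application are equivalent. Suppose we are given a set $M$ such that $G-M$ is chordal, and put $W=V\setminus M$. Whenever $k\le0$ or $|M|\le k$, we answer directly.

\begin{polyrule}[Sunflower on a vertex]\label{rule:one}
For $p\in M$, apply Theorem~\ref{thm:flower} to $G[W\cup\{p\}]$. If the flower has more than $k$ holes, delete $p$, decrease $k$ by one and start again. Otherwise let $Z_p=S$.
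\end{polyrule}

\begin{polyrule}[Sunflower on a pair]\label{rule:two}
Consider each pair $\{p,s\}$ with $p\in M$ and $s\in Y_p$ once. Take the graph $G[(W\setminus Z_s)\cup\{p,s\}]$ if $s\in M$, and the graph $G[W\cup\{p\}]$ if $s\in Z_p$. Add $12k$ true twins of $s$ to it, and apply Theorem~\ref{thm:flower} with the vertex $p$. If the flower has more than $k$ holes, put $\{p,s\}$ in $\A$. Otherwise let $Z_{ps}=(S\cap W)\setminus\{s\}$, and add $Z_p\cup Z_s$ to this set if $s\in M$.
\end{polyrule}

\begin{lemma}\label{lem:tidy}
Rules~\ref{rule:one} and~\ref{rule:two} produce an equivalent tidy instance.
\end{lemma}

\begin{proof}
A set of $k$ vertices that avoids $p$ cannot meet $k+1$ holes of a $p$-flower, so Rule~\ref{rule:one} is safe. In Rule~\ref{rule:two}, a hole contains at most one copy of $s$. A large flower therefore gives $k+1$ holes of $G$ that are pairwise disjoint outside $\{p,s\}$, and every solution meets this pair. If the flower is small, then $|S|\le12k$ and some copy of $s$ is outside $S$. Hence $G_{ps}$ is chordal.
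\end{proof}

As in~\cite{JP18}, the pairs can be removed at the end.

\begin{observation}\label{obs:pairs}
Let $\A$ be a set of pairs of vertices of $G$. For each of them, add $k+2$ new paths of length three between its two vertices, and call the result $G^+$. Then $(G^+,k)$ is a positive instance if and only if some set $X$ of at most $k$ vertices meets every pair of $\A$ and leaves $G-X$ chordal.
\end{observation}

\begin{proof}
If both vertices of a pair survive, then so do two of its paths, and a hole remains. If one of them is deleted, the new vertices of this pair lie on no cycle.
\end{proof}

The two remaining rules delete a vertex of $W\setminus Z$ or contract an edge inside $W\setminus Z$. These operations keep the instance tidy, with the same sets $M$, $\A$, $Z_p$ and $Z_{ps}$. They also turn a solution into a solution: one deletes the contracted vertex if either end of the edge was deleted. So we only have to prove the converse direction. The tree and the branches are recomputed after each application.

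\subsubsection{Bounding the size of the cliques}

Consider vertices that all contain a node $x$, and a path $\Pi$ of $T$ starting at $x$. The \emph{$i$ farthest along $\Pi$} are $i$ of these vertices that cover the longest initial parts of $\Pi$, or all of them if there are fewer than $i$. If a candidate $v$ is not chosen, then $i$ chosen vertices contain every node of $\Pi$ that $v$ contains.

For each heavy path $Q$ meeting $R$ we build a set $S_Q$ in four steps. A fifth step selects some further vertices.
\begin{enumerate}[(S1)]
\item Let $x$ be an end of a branch $\gamma\subseteq Q$. Among the vertices that contain $x$ but not the other end of $\gamma$, put in $S_Q$ the $13k+1$ farthest in each direction of $Q$.
\item Let $C$ be a relevant $p$-block such that $Q$ meets $T_C\cap R_p$, and let $x$ be the node of $Q$ nearest to $t_C$. Among the vertices of $C$ that contain $x$, put in $S_Q$ the $k+1$ farthest in each direction of $Q$.
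\item If $Q$ meets $R_p$, put $Z_p$ in $S_Q$.
\item For each entry $(p,s,C,\tau)$, select the $k+1$ vertices of $B(C)\setminus(Z_p\cup N[s])$ that are farthest along the path from $t_C$ to $\tau$. Put them in $S_Q$ for every $Q$ meeting this path.
\item For each free pair $\{p,s\}$ and each $w\in(M\cup Z_{ps})\setminus\{p,s\}$, select $k+1$ common neighbors of $p$ and $s$ in $W\setminus N[w]$, or all of them if there are fewer.
\end{enumerate}
A vertex is \emph{marked} if it is chosen in one of these steps. No vertex of $S_Q$ is inner. The next two lemmas provide marked substitutes. In both, $X$ is any set of at most $k$ vertices.

\begin{lemma}\label{lem:cover}
Let $C$ be a relevant $p$-block and let $v\in C\setminus X$ be a vertex that is not inner. If $v$ covers a position $e$ of $R_p$, lying on the heavy path $Q$, then some vertex of $S_Q\setminus(X\cup N(p))$ covers $e$.
\end{lemma}

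\begin{proof}
We may assume that $v\notin S_Q$. Let $y$ be the node of $Q$ nearest to $t_C$, which is a point. If $v$ contains $y$, then (S2) chose $k+1$ vertices of $C$ covering $e$, and we are done.

Suppose that it does not. Since $v$ contains a point and covers $e$, it contains a point of $Q$. Let $x$ be the one nearest to $y$, and let $x'$ be the next point from $x$ towards $y$. Then $v$ contains $x$ but not $x'$. So (S1) chose $13k+1$ vertices that cover $e$ and contain $x$ but not $x'$. One of them, $v'$, is outside $X\cup Z_p$, and it is adjacent to $v$. If $v'\in N(p)$, then $v'\in B(C)\setminus Z_p$. It would then contain $t_C$ as well as $x$, and hence $x'$, which is false.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $p,u_1,\dots,u_j,s$ be an arc of a free hole $H$ of $G-X$. Suppose that it uses an entry for which $u_1$ was not selected in (S4). Then there is a vertex $x\notin X$ selected for this entry such that $(H\setminus\{u_1\})\cup\{x\}$ contains a hole.
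\end{lemma}

\begin{proof}
Let $(p,s,C,\tau)$ be the entry and $y$ the node of $T_{u_1}$ nearest to $\tau$. Some selected vertex $x\notin X$ contains $y$. The subtrees of the vertices of $\{u_2,\dots,u_j,s\}\cap W$ form a subtree that meets $T_{u_1}$ and contains $\tau$, so it contains $y$. As $x\in N(p)\setminus N[s]$, it follows that $x$ is adjacent to some $u_i$ with $2\le i\le j$. Reroute $u_1,\dots,u_{i-1}$ through $x$, with witness $s$.
\end{proof}

\begin{polyrule}[Cliques]\label{rule:clique}
Delete a vertex of $W\setminus Z$ that is neither marked nor an inner vertex of a branch.
\end{polyrule}

\begin{lemma}
Rule~\ref{rule:clique} is safe.
\end{lemma}

\begin{proof}
Let $v$ be the deleted vertex and $X$ a solution for $G-v$. Suppose that $G-X$ has a hole $H$. It is free and it contains $v$. We find a hole of $G-X$ avoiding $v$, which is a contradiction.

Assume first that $v$ has a neighbor $p\in M$ on $H$, and let $p,u_1,\dots,u_j,s$ be its arc, with $u_1=v$. If $j\ge2$, we apply Lemmas~\ref{lem:first} and~\ref{lem:entry}. Let $j=1$. Since $G_{ps}$ is chordal, $H$ has a vertex $w\in(M\cup Z_{ps})\setminus\{p,s\}$. This vertex is distinct from $v$ and not adjacent to it. Thus (S5) selected $k+1$ vertices for $p,s,w$. We reroute $v$ through one of them outside $X$, with witness $w$.

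Assume now that both neighbors $a,a'$ of $v$ on $H$ lie in $W$. Lemma~\ref{lem:witness}, applied to $P=\{v\}$, gives $p$ and $C$. The positions between $a$ and $a'$ lie in $R_p$ and are covered by $v$. As $v$ is not an inner vertex of a branch, it is not inner. By Lemma~\ref{lem:cover}, each of these positions is covered by a marked vertex outside $X\cup N(p)$. We reroute $v$ through these vertices, with witness $p$.
\end{proof}

\begin{observation}\label{obs:marks}
We have $\sum_Q|S_Q|=O(m^2k^2L)$, and $O(m^3k+m^2k^2L)$ vertices are marked.
\end{observation}

\begin{proof}
Step (S1) contributes $O(k)$ for each branch. For (S2), fix $p$ and consider a pair $(C,Q)$. Either $T_C$ contains the highest node of $Q$, and then $Q$ determines $C$. Or $Q$ contains the position just above $T_C$, and then $C$ determines $Q$. So there are $O(mkL)$ pairs for each $p$, each contributing $O(k)$. Step (S3) contributes $O(k)\cdot O(mkL)$ for each $p$. Step (S4) contributes $O(kL)$ for each entry. Finally, (S5) selects $k+1$ vertices for each of $O(m^3)$ triples.
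\end{proof}

\subsubsection{Cutting the branches}

Let $\gamma$ be a branch, lying on the heavy path $Q$, with its positions ordered from left to right. Let $\J$ be the set of its inner vertices and $J(e)$ the set of those covering $e$. Put
\[
c(e,e')=|J(e)\cup J(e')|.
\]
A \emph{terminal} of $\gamma$ is a vertex of $S_Q$ that covers a position of $\gamma$ and contains exactly one of its ends. It is a \emph{left} or a \emph{right} terminal according to that end. Let $\Delta(e,f)$ be the set of terminals that cover exactly one of $e$ and $f$.

A cut at $e$ can be imitated by a cut at $f$, provided that we also delete $\Delta(e,f)$. The following quantity is the cost of imitating two cuts:
\[
\varphi(e,e')=\min\Bigl\{k+1,\ \min_{f,f'}\bigl(c(f,f')+|\Delta(e,f)\cup\Delta(e',f')|\bigr)\Bigr\}.
\]
Here $e,e',f,f'$ are positions of $\gamma$, not necessarily distinct. Clearly $\varphi\le c$.

\begin{polyrule}[Branches]\label{rule:branch}
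Let $G^*$ be obtained from $G$ by deleting a vertex of $\J$, or by contracting an edge between two vertices of $\J$. The contracted vertex gets the union of the two subtrees. Let $\J^*$ and $c^*$ be the resulting set and function. If $c^*(e,e')\ge\varphi(e,e')$ for all $e,e'$, replace $G$ by $G^*$.
\end{polyrule}

\begin{lemma}
Rule~\ref{rule:branch} is safe.
\end{lemma}

\begin{proof}
Let $X^*$ be a solution for $G^*$. Let $e_\ell$ be the leftmost position of $\gamma$ such that all vertices of $\J^*$ and all left terminals covering it lie in $X^*$. Define $e_r$ symmetrically, as a rightmost position and with the right terminals. If neither exists, put $X=X^*\setminus\J^*$. If only one exists, give the other the same value. We then have
\[
\varphi(e_\ell,e_r)\le c^*(e_\ell,e_r)\le|X^*\cap\J^*|\le k.
\]
Choose $f_\ell,f_r$ attaining the minimum in $\varphi(e_\ell,e_r)$, and put
\[
X=(X^*\setminus\J^*)\cup J(f_\ell)\cup J(f_r)\cup\Delta(e_\ell,f_\ell)\cup\Delta(e_r,f_r).
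\]
In all cases $|X|\le|X^*|$ and $X$ meets every pair of $\A$. Suppose that $G-X$ has a hole, and let $H$ be a shortest one. It is free. It meets $\J$, since otherwise it would be a hole of $G^*-X^*$.

Let $P$ be a maximal subpath of $H$ that consists of inner vertices and meets $\J$. By Lemma~\ref{lem:first}, its neighbors $a,a'$ on $H$ lie in $W$, and by maximality they contain points. Let $p$ and $C$ be given by Lemma~\ref{lem:witness}, and let $I$ be the path formed by the positions between $a$ and $a'$. We have $I\subseteq T_P\cap R_p$. Since $T_P\cap R$ is connected and has no point, all nodes of $I$ are interior nodes of $\gamma$. Hence $\gamma\subseteq R_p$, and one of $a,a'$ contains the left end of $\gamma$ while the other contains the right end.

It follows that $H\setminus P$ avoids $\J$. Indeed, the neighbors of a second such subpath would be equal or adjacent to $a$ and $a'$ respectively. This would give a cycle in $H\cap W$, although $H$ meets $M$.

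\begin{claim}\label{claim:flank}
We may assume that each of $a,a'$ that is adjacent to $p$ lies in $S_Q$.
\end{claim}

\emph{Proof.} By (S3) and Lemma~\ref{lem:witness}(ii), only the case $a\in N(p)\setminus Z_p$ needs an argument. Take the entry $(p,s,C,\tau)$ of Lemma~\ref{lem:witness}(iii). If $a$ was not selected for it, apply Lemma~\ref{lem:entry}. As $H$ is shortest, the new hole is $H$ with $a$ replaced by a selected vertex. We continue with this hole, which has the same $P$, $a'$, $p$ and $C$. Now $a$ is selected and contains $t_C$, while a vertex after $P$ contains $\tau$. By Observation~\ref{obs:tree}(iii), $I$ lies on the path from $t_C$ to $\tau$. So $a\in S_Q$ by (S4), and what was said above about $I$ still holds. \hfill$\diamond$

\medskip
By symmetry, assume that the path from the interior of $\gamma$ to the point $t_C$ leaves $\gamma$ through its right end.

\begin{claim}\label{claim:usable}
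If a vertex $v\notin X^*$ covers a position of $I$, and is in $\J^*$ or is a left terminal, then it is not adjacent to $p$.
\end{claim}

\emph{Proof.} An inner vertex is not in $Z_p$ and does not contain $t_C$, so it is not in $B(C)$. Hence an inner vertex with a neighbor in $C$ belongs to $C$. As $I\subseteq T_C$, this settles the case $v\in\J^*$, including that of a contracted vertex.

Suppose that $v$ is a left terminal adjacent to $p$. Then $v\in B(C)$, and $v$ does not contain $t_C$. By the choice of $t_C$, we have $v\in Z_p$, and $v$ has a non-neighbor in $B(C)\setminus\{v\}$. The pair $\{p,v\}$ avoids $X^*$, so it is free, and $C$ is $v$-linked. The node of $T_v$ nearest to $t_C$ is therefore a point. But it is an interior node of $\gamma$, a contradiction. \hfill$\diamond$

\begin{claim}\label{claim:pass}
Every position $e$ of $I$ is covered by a vertex of $G^*-X^*$ that is not adjacent to $p$.
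\end{claim}

\emph{Proof.} Call a vertex of $W$ \emph{useful} if it is not inner and lies outside $X\cup N(p)$. Useful vertices belong to $G^*-X^*$, so we may assume that none covers $e$. Let $I'$ be the maximal subpath of $I$ containing $e$ in which no position is covered by a useful vertex. Let $e^-$ and $e^+$ be the positions of $\gamma$ just to the left and just to the right of $I'$. Each of them is covered by a useful vertex or by one of $a,a'$. These vertices are outside $X$, are not inner, and cover no position of $I'$.

The vertex covering $e^-$ contains the left end of $\gamma$ and not its right end. By (S1), some left terminal $v^-\notin X$ covers $e^-$.

There is also a right terminal $v^+\notin X$ that covers $e^+$ and no position of $I'$. To see this, let $v$ be the vertex covering $e^+$. If $v\in N(p)\cup Z_p$, then $v\in S_Q$ by Claim~\ref{claim:flank} and (S3), and we take $v^+=v$. Otherwise $v\in C$, because $v$ has a neighbor in $P$. Lemma~\ref{lem:cover} then gives a useful vertex $v^+\in S_Q$ covering $e^+$, and being useful it covers no position of $I'$.

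By Claim~\ref{claim:usable}, we are done unless all vertices of $\J^*$ and all left terminals covering $e$ lie in $X^*$. In that case $e_\ell$ exists and is not to the right of $e$. As $v^-\notin X^*$, it follows that $e_\ell\in I'$ and that $v^-$ does not cover $e_\ell$. The position $f_\ell$ is not in $I'$, because $J(f_\ell)\subseteq X$ while $P$ covers $I'$. If $f_\ell$ is to the left of $I'$, then $v^-\in\Delta(e_\ell,f_\ell)$. If it is to the right, then $v^+\in\Delta(e_\ell,f_\ell)$. Both are impossible, since $\Delta(e_\ell,f_\ell)\subseteq X$. \hfill$\diamond$

\medskip
By Claim~\ref{claim:pass}, $a$ and $a'$ are joined in $G^*-X^*$ by a walk with no internal vertex in $N[p]$. The path $H\setminus P$ is an induced path of $G^*-X^*$. So $G^*-X^*$ has a hole through $p$, by Observation~\ref{obs:reroute}. This contradiction shows that $X$ is a solution.
\end{proof}

\begin{lemma}\label{lem:count}
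If a branch has $t$ terminals and Rule~\ref{rule:branch} does not apply to it, then it has at most $k+1+t+7t\lceil\log_2(t+1)\rceil$ inner vertices.
\end{lemma}

\begin{proof}
Assume $\J\ne\emptyset$. Call a pair $(e,e')$ \emph{tight} if $c(e,e')=\varphi(e,e')$. A tight pair satisfies $c(e,e')\le k+1$ and
\begin{equation}\label{eq:tight}
c(e,e')\le c(f,f')+|\Delta(e,f)\cup\Delta(e',f')|\qquad\text{for all }f,f'.
\end{equation}
Since the rule does not apply, every vertex of $\J$ lies in $J(e)\cup J(e')$ for some tight pair. Likewise, any two adjacent vertices of $\J$ lie together in such a set.

Let $f_1<\dots<f_r$ be the positions that occur in tight pairs. Put $U_i=J(f_i)\setminus J(f_{i+1})$ and $V_i=J(f_{i+1})\setminus J(f_i)$. Each vertex of $\J$ covers a nonempty interval of the sequence $f_1,\dots,f_r$. So the sets $U_i$ are pairwise disjoint, the sets $V_i$ are pairwise disjoint, and
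\[
|\J|=|J(f_1)|+\sum_i|V_i|\le k+1+\sum_i|V_i|.
\]

The terminals split the positions into at most $t+1$ \emph{cells}, the maximal intervals on which $\Delta$ is empty. We halve the sequence of cells recursively, and call \emph{windows} the intervals that get split. Let $t_\Omega$ be the number of terminals covering some but not all positions of a window $\Omega$. Then
\[
\lambda:=\sum_\Omega t_\Omega\le t\lceil\log_2(t+1)\rceil.
\]
A tight pair $e<e'$ in different cells \emph{belongs} to the window that has $e$ in its left half and $e'$ in its right half. For such a pair, \eqref{eq:tight} gives
\begin{equation}\label{eq:window}
c(e,e')\le|J(h)|+t_\Omega\qquad\text{for all }h\in\Omega.
\end{equation}

Consider a window $\Omega$ to which some pair belongs. Let $e_0$ and $e_1$ be the leftmost and the rightmost first elements of its pairs, and let $e_0'$ be the rightmost second element. Put $K_\Omega=J(e_0)\cap J(e_0')$. We call \emph{special} the vertices of $J(e_1)\setminus K_\Omega$, over all such windows.

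\begin{claim}
At most $3\lambda$ vertices are special. Of two adjacent vertices $u\in U_i$ and $v\in V_i$, at least one is special.
\end{claim}

\emph{Proof.} Let $(e_0,g')$ and $(g,e_0')$ belong to $\Omega$, so that $e_0\le g<g'$. By~\eqref{eq:window}, all but at most $t_\Omega$ vertices of $J(e_0)$ cover $g'$, and these also cover $g$. Similarly, all but at most $t_\Omega$ vertices of $J(g)$ cover $e_0'$. Thus $|J(e_0)|\le|K_\Omega|+2t_\Omega$. Using~\eqref{eq:window} with $h=e_0$, we get $|J(e_1)|\le|K_\Omega|+3t_\Omega$. As $K_\Omega\subseteq J(e_1)$, the first statement follows.

For the second, take a tight pair $e\le e'$ with $u,v\in J(e)\cup J(e')$. Then $e\le f_i<f_{i+1}\le e'$, the vertex $u$ covers $e$ but not $e'$, and $v$ covers $e'$ but not $e$. If $e$ and $e'$ were in one cell, \eqref{eq:tight} with $f=f'=e$ would give $J(e')\subseteq J(e)$. So the pair belongs to a window $\Omega$. Together, $u$ and $v$ cover all positions from $e$ to $e'$, including $e_1$. Neither lies in $K_\Omega$, so one of them is special. \hfill$\diamond$

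\medskip
Let $V_i^\circ$ be the set of non-special vertices of $V_i$, and let $\sigma_i$ be the number of special vertices of $U_i$. Put $d_i=|\Delta(f_i,f_{i+1})|$, so that $\sum_id_i\le t$. Suppose that $V_i^\circ\ne\emptyset$, and write $e=f_{i+1}$. By the claim, some position $h$ with $f_i\le h<e$ is covered by no non-special vertex of $U_i\cup V_i$. (Take $h=f_i$ if all vertices of $U_i$ are special.) A vertex of $\J$ that covers $h$ but not $e$ lies in $U_i$. Hence
\[
|J(h)\setminus J(e)|\le\sigma_i\qquad\text{and}\qquad V_i^\circ\subseteq J(e)\setminus J(h).
\]
Let $e'$ form a tight pair with $e$. There are two cases.
\begin{enumerate}[(i)]
\item No vertex of $V_i^\circ$ covers $e'$. Then $c(h,e')\le c(e,e')-|V_i^\circ|+\sigma_i$. By~\eqref{eq:tight} with $(f,f')=(h,e')$, we get $|V_i^\circ|\le\sigma_i+d_i$.
\item Some $v\in V_i^\circ$ covers $e'$, so that $e'\ge e$. We have $|J(h)|\le|J(e)|-|V_i^\circ|+\sigma_i$. By~\eqref{eq:tight} with $f=f'=h$, we get $|V_i^\circ|\le\sigma_i+d_i+|\Delta(e,e')|$. The last term is zero if $e$ and $e'$ are in one cell. Otherwise the pair belongs to a window $\Omega$, and this term is at most $t_\Omega$. Moreover, $v$ covers $e_1$ and is not special, so $v\in K_\Omega$ and $v$ covers $e_0$. Since $v$ does not cover $f_i$, we have $e_0=f_{i+1}$. Thus each window arises here for at most one index $i$.
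\end{enumerate}
Summing over $i$ gives $\sum_i|V_i^\circ|\le3\lambda+t+\lambda$. Adding the special vertices, we obtain $\sum_i|V_i|\le t+7\lambda$.
\end{proof}

\subsection{Kernelization algorithm}

The anchors, the branches, the marked vertices and the functions $\varphi$ are all computable in polynomial time from their definitions. Each application of Rule~\ref{rule:clique} or~\ref{rule:branch} removes one vertex, so these rules can be applied exhaustively in polynomial time.

\begin{theorem}\label{thm:main}
\CVD{} admits a kernel with $O(k^4\log^6k)$ vertices.
\end{theorem}

\begin{proof}
We may assume $k\ge2$. By Theorem~\ref{thm:apx}, we either reject the instance or find a set $M$ of size $m=O(k\log^2n)$ such that $G-M$ is chordal. We make the instance tidy by Lemma~\ref{lem:tidy} and apply Rules~\ref{rule:clique} and~\ref{rule:branch} exhaustively. The remaining vertices are of three kinds.
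\begin{itemize}
\item The vertices of $M\cup Z$. There are $O(m^2k)$ of them.
\item The marked vertices. There are $O(m^3k+m^2k^2L)$ of them, by Observation~\ref{obs:marks}.
\item The inner vertices of the branches. A vertex of $S_Q$ is a terminal of at most two branches of $Q$. So the $O(m^2kL)$ branches have $O(m^2k^2L)$ terminals in total, and by Lemma~\ref{lem:count} they have $O(m^2k^2L^2)$ inner vertices.
\end{itemize}
Removing the pairs of $\A$ by Observation~\ref{obs:pairs} adds $O(m^2k)$ vertices. We obtain an equivalent instance, with parameter at most $k$, whose number of vertices is
\[
O(m^3k+m^2k^2\log^2n)=O(k^4\log^6n).
\]
We repeat the whole procedure as long as it decreases the number of vertices. The last instance, on $n'$ vertices, satisfies $n'=O(k^4\log^6n')$, and therefore $n'=O(k^4\log^6k)$.
\end{proof}

\section{A cubic lower bound}\label{sec:lower}

The triples of step (S5) cannot be dispensed with: constraints on three vertices carry a cubic amount of information. We prove this with the following consequence of the framework of Dell and van Melkebeek~\cite{DM14}, in the form given by Bodlaender, Jansen and Kratsch. Indexing the composed instances by a table is an idea of Dell and Marx~\cite{DMa12}.

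\begin{theorem}[Cross-composition~\cite{BJK14}]\label{thm:comp}
Suppose that a polynomial-time algorithm takes $N$ formulas of \textsc{3-SAT}, each with $h$ variables and $g$ clauses, and outputs an instance $(G,k)$ that is positive if and only if one of the formulas is satisfiable. Suppose also that $k=O(N^{1/d}(g+h)^{O(1)})$. Then, for every $\varepsilon>0$, the target problem has no kernel with $O(k^{d-\varepsilon})$ bits unless $NP\subseteq coNP/poly$.
\end{theorem}

\begin{theorem}
For every $\varepsilon>0$, \CVD{} has no kernel with $O(k^{3-\varepsilon})$ bits unless $NP\subseteq coNP/poly$.
\end{theorem}

\begin{proof}
By repeating formulas, assume that $N=t^3$. Write the formulas as $\psi_{ijl}$ with $1\le i,j,l\le t$, each clause having three literals. Below, $c$ ranges over the $g$ clause indices, $a$ over $\{1,2,3\}$, $x$ over the $h$ variables and $\beta$ over the two truth values. The graph has four sets of vertices:
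\[
P_1=\{p_{i,c,a}\},\qquad P_2=\{q_{j,c}\},\qquad P_3=\{r_{l,x,\beta}\},\qquad U=\{v_{i,j,c,a}\}.
\]
The sets $P_1\cup P_2$ and $U$ are independent. The set $P_3$ is a clique, completely joined to $P_1\cup P_2$. The neighbors of $v_{i,j,c,a}$ in $P_1\cup P_2$ are $p_{i,c,a}$ and $q_{j,c}$. It is adjacent to $r_{l,x,\beta}$ unless setting $x=\beta$ falsifies the $a$-th literal of the $c$-th clause of $\psi_{ijl}$.

Let $\A$ consist of the following pairs of distinct vertices:
\begin{itemize}
\item two vertices of $P_1$ with different $i$ or with the same $c$;
\item two vertices of $P_2$ with different $j$;
\item two vertices of $P_3$ with different $l$ or with the same $x$.
\end{itemize}
Put $k=|P_1|+|P_2|+|P_3|-(2g+h)=O(t(g+h))$, and enforce $\A$ by Observation~\ref{obs:pairs}.

A set meeting all pairs of $\A$ leaves at most $g$ vertices of $P_1$, at most $g$ of $P_2$ and at most $h$ of $P_3$. If it has size at most $k$, it therefore leaves exactly the set $U$ and the vertices $p_{i,c,a_c}$, $q_{j,c}$ and $r_{l,x,\beta_x}$. Here $(i,j,l)$ is some triple, $(a_c)$ is a choice of one literal per clause, and $(\beta_x)$ is an assignment. Every such choice gives a set of size $k$ meeting all pairs. We show that the remaining graph is chordal if and only if the chosen literals of $\psi_{ijl}$ are all true.

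If the literal chosen in clause $c$ is falsified by $x=\beta_x$, then $v_{i,j,c,a_c},\,p_{i,c,a_c},\,r_{l,x,\beta_x},\,q_{j,c}$ is a hole. Conversely, suppose that all chosen literals are true. A vertex of $U$ that is not of the form $v_{i,j,c,a_c}$ has at most one remaining neighbor in $P_1\cup P_2$. Its neighborhood is then a clique, so it lies on no hole. The other vertices form a clique completely joined to $g$ disjoint paths $p_{i,c,a_c},\,v_{i,j,c,a_c},\,q_{j,c}$, and this graph is chordal.

The instance is thus positive if and only if some formula is satisfiable, and Theorem~\ref{thm:comp} applies with $d=3$.
\end{proof}

\section{Conclusion}

We have shown that \CVD{} has a kernel with $O(k^4\log^6k)$ vertices, which answers the question of Agrawal et al.~\cite{ALMSZ18}, and that it is unlikely to have one with $O(k^{3-\varepsilon})$ bits. The first bound counts vertices and the second counts bits, and we do not determine the optimal exponent for either measure. Two questions remain. Can the number of vertices be made nearly cubic? Each of our selection steps keeps $\Theta(k)$ substitutes, while deleting a single vertex of $M$ often removes the need for all of them. A crown reduction might therefore save a factor $k$. The second question is whether the same treatment of branches gives a kernel of small degree for \textsc{Interval Vertex Deletion}, where asteroidal triples must be preserved as well as holes.

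\end{document}
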